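\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,bbm}
\numberwithin{equation}{section}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbbm{1}}
\newcommand{\I}{{\rm i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\Kb}{\overline{K}}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\title{The transition process of the two speed TASEP\\ from a martingale and a reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle \sloppy

\begin{abstract}
We study the TASEP started from every second site of a half-line, with $M$ slow
particles in front. Borodin, Ferrari and Sasamoto found that, when the slow rate
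is close to $1/2$, the fluctuations along space-like paths are described by a
transition process ${\cal A}_{2\to1,M,\kappa}$. We give a short proof of their
theorem which starts from the definition of the dynamics.

A martingale expresses the joint distributions as finite determinants, and one
reflection gives the kernel. No biorthogonal functions are needed. The
asymptotics, tail bounds included, follow from elementary inequalities on
circles. The same proof gives the transition process ${\cal A}_{{\rm DBM}\to2}$.
\end{abstract}

\section{Introduction}\label{SectIntro}
In the totally asymmetric simple exclusion process (TASEP), each particle on
$\Z$ tries to step to the right at the rings of its own Poisson clock, and
succeeds if the target site is vacant. Let the particles start from every second
site of a left half-line. Give the first $M$ of them the rate $\alpha<1$ and the
others the rate $1$. Borodin, Ferrari and Sasamoto~\cite{BFS09} described the
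fluctuations of particle $n$ at a large time $t$ as a function of $(\alpha,n/t)$.
Their Airy$_1$, Airy$_2$ and Dyson Brownian motion regions meet at the point
$(1/2,1/4)$. Their central result~\cite[Theorem~19]{BFS09} is the convergence,
near that point, to a new process ${\cal A}_{2\to1,M,\kappa}$.

The argument in~\cite{BFS09} starts from the Fredholm determinant formula
of~\cite{BF08}. That formula rests on determinantal transition
probabilities~\cite{Sch97,RS06}, their extension to a signed measure on
interlacing arrays~\cite{Sas05,BFPS07}, and a theorem of Eynard--Mehta type. It
leaves a biorthogonalization problem, whose solution is verified case by case
and then summed to a triple contour integral. The asymptotics use the steep
descent paths of~\cite{BFS08}, and the tail estimates are omitted.

General solutions of the biorthogonalization problem have since been found, in
terms of hitting times of random walks: see~\cite{MQR21} for equal rates
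and~\cite{BLSZ23,MR23} for unequal ones. Matetski and Remenik~\cite{MR23} recover
the finite time kernel of~\cite{BFS09} in this way. For equal rates and a single
time, Nica, Quastel and Remenik~\cite{NQR20} check directly that the hitting time
formula solves the backward equation. Liu and Tripathi~\cite{LT26} pass from
finite determinants to Fredholm determinants by a general identity for matrices
of contour integrals. Variational formulas for one-point laws with mixed initial
data are proved in~\cite{CLW16}.

Here we prove the theorem for every $M$, every $\kappa\in\R$ and every space-like
path, without using any of these results. There are three steps.
\begin{enumerate}
\item Certain determinants evaluated at the particle positions are martingales.
Multiplying one of them by the indicator of $\{x_n(t)\geq a\}$ gives the value at
time $t$ of another. Hence the joint distribution is a finite determinant.
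Transition probabilities and interlacing arrays do not enter.
\item Packing the slow particles together moves every particle by at most $M$
sites. After this change, the kernel comes from the residue theorem and the
symmetry $z\mapsto1-z$. It is a double integral.
\item All contours are circles, on which $\ln(1+x)\leq x$ gives a global Gaussian
bound. This one bound yields both the limit of the kernel and its decay.
\end{enumerate}
The second transition theorem~\cite[Theorem~22]{BFS09} is obtained at the same
time. We do not revisit the separate results of~\cite{BFS09} on the two plateaux,
the shock and the blocking wall.

Several ingredients have a history. That a blocked jump produces two proportional
columns is the mechanism behind Sch\"utz's formula~\cite{Sch97,RS06}, and the aim
of working directly from the backward equation is that of~\cite{NQR20}. The last
lines of the proof of Proposition~\ref{PropDet} are a finite-dimensional form of
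the passage between path integral kernels and extended kernels~\cite{BCR15}.
Identity~\eqref{eqReproduce} is of the type that defines Liu's characteristic
function of an initial condition~\cite{Liu22,LT26}. The symmetry of $z(1-z)$
underlies the kernels of~\cite{Sas05,BFPS07,BFS08}; for the method of images in
the limit, see~\cite{MQR21,Rah26}. Our contribution is the induction in the first
step and the reduction in the second.

\vspace{0.5em}\emph{Outline.} Section~\ref{SectModel} states the theorems.
Section~\ref{SectKernel} derives the finite time formula, and
Section~\ref{SectTransition} takes its limit.

\section{Model and results}\label{SectModel}
Fix an integer $M\geq0$. The particles $x_1(t)>x_2(t)>\cdots$ have initial
positions and rates
\begin{equation}\label{eqIC}
x_j(0)=2(M-j),\qquad v_j=\alpha\ \text{ for }j\leq M,\qquad v_j=1\ \text{ for }j>M.
\end{equation}

\subsubsection*{Scaling along space-like paths}
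Fix $\rho\in[1/2,1)$; the main case is $\rho=1/2$. Let $\theta>0$, and let
$\pi(\cdot)$ be a differentiable function with $|\pi'|\leq1$ and
$\pi(\theta)-\theta=(1-\rho)^2(\pi(\theta)+\theta)$. For $\tau\in\R$ and large
$T$, put $\theta_\tau=\theta-\tau T^{-1/3}$ and
\begin{equation}\label{eqPath}
t=(\pi(\theta_\tau)+\theta_\tau)T,\qquad
n=M+\lfloor(\pi(\theta_\tau)-\theta_\tau)T\rfloor .
\end{equation}
Then $n/t\to(1-\rho)^2$. The scaling coefficients are
\begin{equation}\label{eqS}
S_v=\Big(\frac{2\theta\rho}{(2-\rho)(1-\rho)}\Big)^{1/3},\qquad
S_h=\frac{2\rho^{-1}S_v^2}{1+\pi'(\theta)+(1-\pi'(\theta))(1-\rho)^{-2}} .
\end{equation}
For $\rho=1/2$ this means $\pi(\theta)=5\theta/3$, $S_v=(4\theta/3)^{1/3}$ and
$S_h=4S_v^2/(5-3\pi'(\theta))$.

\subsubsection*{Limit processes}
The limit kernels are functions of $(\tau,s;\tau',s')$. We abbreviate
\[
g=\frac{e^{-(s-s')^2/(4(\tau'-\tau))}}{\sqrt{4\pi(\tau'-\tau)}}\,\Id_{[\tau<\tau']},
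\qquad
G=\frac{e^{Z^3/3+\tau'Z^2-s'Z}}{e^{W^3/3+\tau W^2-sW}} .
\]
In this section $W$ runs from $e^{-2\pi\I/3}\infty$ to $e^{2\pi\I/3}\infty$, and
$Z$ runs from $e^{\pi\I/3}\infty$ to $e^{-\pi\I/3}\infty$. Given
$\tau_1<\cdots<\tau_m$ and $s_1,\ldots,s_m$, let $\chi(\tau_k,s)=\Id_{[s>s_k]}$.
Determinants on $L^2(\{\tau_1,\ldots,\tau_m\}\times\R)$ are defined by their
Fredholm series.

\begin{defin}\label{DefProcesses}
(a) The process ${\cal A}_{2\to1,M,\kappa}$ has joint distributions
\[
\Pb\big({\cal A}_{2\to1,M,\kappa}(\tau_k)-\min(\tau_k,0)^2\leq s_k,\ 1\leq k\leq m\big)
=\det(\Id-\chi K^{\rm a}\chi),
\]
where
\begin{multline}\label{eqKa}
K^{\rm a}=-g+\frac1{(2\pi\I)^2}\int\dx W\int\dx Z\;G\,\Big(\frac1{W-Z}-\frac1{W+Z}\Big)\\
+\frac1{(2\pi\I)^3}\oint\dx u\int\dx W\int\dx Z\;
\frac{G}{W-u}\Big(\frac1{Z-u}+\frac1{Z+u}\Big)\Big(\frac{W-\kappa}{u-\kappa}\Big)^M .
\end{multline}
In the double integral, the $W$-path lies to the left of $Z$ and to the right of
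$-Z$. In the triple integral, $u$ runs anticlockwise on a small circle around
$\kappa$, and the $W$-path passes to its left. The $Z$-path passes to the left of
$u$ in the term with $1/(Z-u)$, and to the right of $-u$ in the term with
$1/(Z+u)$.

(b) The process ${\cal A}_{{\rm DBM}\to2}$ has joint distributions
\[
\Pb\big({\cal A}_{{\rm DBM}\to2}(\tau_k)-\tau_k^2\leq s_k,\ 1\leq k\leq m\big)
=\det(\Id-\chi K^{\rm b}\chi),
\]
where
\begin{equation}\label{eqKb}
K^{\rm b}=-g+\frac1{(2\pi\I)^2}\int\dx W\int\dx Z\;\frac{G}{W-Z}\Big(\frac WZ\Big)^M .
\end{equation}
The $Z$-path passes to the left of $0$, and the $W$-path lies to its left.
\end{defin}

These are Definitions~18 and~21 of~\cite{BFS09}, with the parabolic shifts moved
from the kernels to the events. The side on which the pole $Z=-u$ lies is not
stated in words there. It is fixed by their finite time contour, which encloses
the pole that becomes $Z=u$ and excludes the one that becomes $Z=-u$.

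\begin{thm}[{\cite[Theorem~19]{BFS09}}]\label{ThmMain}
Let $\rho=1/2$, $\kappa\in\R$ and $\alpha=\frac12(1+\kappa T^{-1/3})$. With $n,t$
as in~\eqref{eqPath}, set
\[
X_T(\tau)=T^{-1/3}\begin{cases}
t/2-2(n-M)-x_n(t),& n\geq t/4,\\
t-2\sqrt{t(n-M)}-x_n(t),& n<t/4.
\end{cases}
\]
As $T\to\infty$, the finite-dimensional distributions of $X_T$ converge to those
of $\tau\mapsto S_v\,{\cal A}_{2\to1,M,\kappa S_v}(\tau/S_h)$.
\end{thm}

\begin{thm}[{\cite[Theorem~22]{BFS09}}]\label{ThmDBM}
Let $\rho=\alpha\in(1/2,1)$ and
$X_T(\tau)=T^{-1/3}\big(t-2\sqrt{t(n-M)}-x_n(t)\big)$. As $T\to\infty$, the
finite-dimensional distributions of $X_T$ converge to those of
$\tau\mapsto S_v\,{\cal A}_{{\rm DBM}\to2}(\tau/S_h)$.
\end{thm}

\section{Determinantal formula and kernel}\label{SectKernel}
We use the coordinates $\xi_j(t)=x_j(t)+j-M$, so that $\xi_1\geq\xi_2\geq\cdots$.
When clock $j$ rings,
\begin{equation}\label{eqUpdate}
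\xi_j\mapsto\min(\xi_j+1,\xi_{j-1}),\qquad\text{where }\xi_0=+\infty .
\end{equation}
The first $N$ particles form a Markov chain by themselves. In
Sections~\ref{SubMart} and~\ref{SubJoint}, the rates $v_1,\ldots,v_N>0$ and the
deterministic initial positions are arbitrary. Closed contours are oriented
anticlockwise.

\subsection{A family of martingales}\label{SubMart}
A \emph{point} is a triple $q=(n,t,\xi)$ with $1\leq n\leq N$, $t\geq0$ and
$\xi\in\Z$. Set
\[
E_q(z)=\frac{z^\xi e^{-tz}}{(v_1-z)\cdots(v_n-z)} .
\]
We call a function of $q$ \emph{free} if it has the form
$H(q)=\int E_q(z)\,\mu(\dx z)$, where $\mu$ is a finite complex measure with
compact support in $\mathbb{C}\setminus\{0,v_1,\ldots,v_N\}$. A free function
inherits from $E_q(z)$ the relations
\begin{equation}\label{eqFree}
\begin{aligned}
\partial_tH(n,t,\xi)&=-H(n,t,\xi+1),\\
v_nH(n,t,\xi)-H(n,t,\xi+1)&=H(n-1,t,\xi)\qquad(n\geq2).
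\end{aligned}
\end{equation}

\begin{lem}\label{LemMart}
Let $H=(H_1,\ldots,H_N)$ be a column vector of free functions. Then
\[
D_t(H)=\det\Big[v_j^{-\xi_j(t)}e^{v_jt}\,H_i(j,t,\xi_j(t))\Big]_{1\leq i,j\leq N}
\]
is a martingale.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{LemMart}]
View the determinant as a function $D(t,\xi_1,\ldots,\xi_N)$, and let $\nabla_j$
be the forward difference in $\xi_j$. By the first relation in~\eqref{eqFree},
column $j$ is annihilated by $\partial_t+v_j\nabla_j$. By multilinearity,
\[
\partial_tD+\sum_{j=1}^Nv_j\nabla_jD=0 .
\]
If $\xi_j=\xi_{j-1}$, the second relation shows that $\nabla_j$ of column $j$ is
a multiple of column $j-1$, so $\nabla_jD=0$. The blocked particles can therefore
be dropped from the sum, which becomes the TASEP generator applied to $D$.
Dynkin's formula now gives the claim. It applies because $D$ and $\partial_tD$
grow at most exponentially in the $\xi_j$, locally uniformly in $t$, while the
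number of jumps is bounded by a Poisson variable.
\end{proof}

We need two kinds of free functions. The first kind comes from the poles at the
rates. Let $V$ be the space of functions
\begin{equation}\label{eqV}
q\mapsto\sum_{v\in\{v_1,\ldots,v_N\}}\operatorname*{Res}_{z=v}E_q(z)f(z),
\end{equation}
where $f$ is holomorphic near each rate and each distinct rate is counted once.
Replacing $f$ by its interpolation polynomial of degree less than $N$ at
$v_1,\ldots,v_N$, with multiplicities, does not change~\eqref{eqV}. So $V$ is
spanned by the functions $h_1,\ldots,h_N$, where $h_i$ corresponds to
$f(z)=-\prod_{k<i}(v_k-z)$. They satisfy
\begin{equation}\label{eqh}
h_i(n,t,\xi)=0\ \text{ for }n<i,\qquad h_i(i,t,\xi)=v_i^\xi e^{-v_it}.
\end{equation}
In particular $D_t(h)=1$ for $h=(h_1,\ldots,h_N)$.

The second kind comes from the pole at the origin. For $p=(n,t,\xi)$ and
$q=(n',t',\xi')$, let
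\[
\phi(p,q)=\operatorname*{Res}_{w=0}\frac{E_q(w)}{w\,E_p(w)} .
\]
This is a free function of $q$, and
\begin{equation}\label{eqphi}
\phi(p,q)=0\ \text{ if }\xi'>\xi,\qquad
\phi(p,q)=\delta_{\xi,\xi'}\ \text{ if }(n',t')=(n,t).
\end{equation}

\subsection{Joint distributions}\label{SubJoint}
Take distinct pairs $(n_k,t_k)$, $1\leq k\leq m$, in \emph{space-like order}:
$n_1\leq\cdots\leq n_m=N$ and $t_1\geq\cdots\geq t_m$. For real $a_1,\ldots,a_m$
define the finite sets
\[
\Omega_k=\{(n_k,t_k,\xi):\xi_{n_k}(0)\leq\xi<a_k\},\qquad
\Omega=\Omega_1\cup\cdots\cup\Omega_m .
\]
For $p\in\Omega_k$ and $q\in\Omega_l$, put $\phi_<(p,q)=\phi(p,q)\Id_{[k<l]}$.
The \emph{initial points} are $q_j=(j,0,\xi_j(0))$, $1\leq j\leq N$.

\begin{prop}\label{PropDet}
Suppose that, for each $p\in\Omega$, the function $\Kb(p,\cdot)$ belongs to $V$
and agrees with $\phi(p,\cdot)$ at the initial points. Then
\[
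\Pb\big(\xi_{n_k}(t_k)\geq a_k,\ 1\leq k\leq m\big)=\det(\Id+\phi_<-\Kb)_{\ell^2(\Omega)} .
\]
\end{prop}

This takes the place of~\cite[Proposition~3.1]{BF08}.

\begin{proof}[Proof of Proposition~\ref{PropDet}]
Starting from $H^0=h$, define vectors of free functions by
\begin{equation}\label{eqRecursion}
H^k=H^{k-1}-\sum_{p\in\Omega_k}c(p)\,\phi(p,\cdot),\qquad
c(p)=H^{k-1}(p)\ \text{ for }p\in\Omega_k .
\end{equation}
By~\eqref{eqphi}, $H^k$ vanishes on $\Omega_k$, and it agrees with $H^{k-1}$ at
all points with $\xi\geq a_k$. Let $I_k$ be the indicator of
$\{\xi_{n_k}(t_k)\geq a_k\}$. We claim that
\begin{equation}\label{eqCut}
D_{t_k}(H^k)=I_k\,D_{t_k}(H^{k-1}).
\end{equation}
If $I_k=0$, then $(n_k,t_k,\xi_{n_k}(t_k))\in\Omega_k$, so column $n_k$ on the
left is zero. If $I_k=1$, then $\xi_j(t_k)\geq a_k$ for all $j\leq n_k$, so the
two matrices have the same first $n_k$ columns. They also have the same rows
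$i>n_k$. Indeed, for such $i$ the function $h_i$ vanishes on
$\Omega_1\cup\cdots\cup\Omega_k$, which gives $h_i=H^1_i=\cdots=H_i^k$.
By~\eqref{eqh} these rows are zero in the first $n_k$ columns. The two matrices
are thus block triangular with equal diagonal blocks, and~\eqref{eqCut} follows.

Put $t_{m+1}=0$. The indicators $I_{k+1},\ldots,I_m$ are determined by time
$t_{k+1}\leq t_k$. Hence~\eqref{eqCut} and Lemma~\ref{LemMart} give
\[
\E\big[I_k\cdots I_m\,D_{t_k}(H^{k-1})\big]
=\E\big[I_{k+1}\cdots I_m\,D_{t_{k+1}}(H^k)\big].
\]
Since $D_{t_1}(H^0)=1$, we obtain $\E[I_1\cdots I_m]=D_0(H^m)$.

It remains to evaluate this number. Regard $c$ as an $N\times\Omega$ matrix, and
write $\Kb=bh$ with an $\Omega\times N$ matrix $b$. At the initial points we may
replace $\phi$ by $\Kb$ in~\eqref{eqRecursion}, so $H^m=(\Id-cb)h$ there.
Therefore
\[
D_0(H^m)=\det(\Id-cb)=\det(\Id-bc).
\]
On $\Omega$, the recursion~\eqref{eqRecursion} reads $c(\Id+\phi_<)=h$. Thus
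$(\Id-bc)(\Id+\phi_<)=\Id+\phi_<-\Kb$. Finally $\det(\Id+\phi_<)=1$, because
$\phi_<$ is strictly triangular.
\end{proof}

\subsection{The kernel for two speeds}\label{SubReflection}
The initial condition~\eqref{eqIC} is $\xi_j(0)=M-j$. We replace it by
\begin{equation}\label{eqPacked}
\xi_j(0)=\min(M-j,0),
\end{equation}
which packs the slow particles together. Run both systems with the same clocks.
The update~\eqref{eqUpdate} does not increase the supremum distance between two
configurations, so corresponding particles stay within distance $M$ forever.
This is negligible on the scale $T^{1/3}$. From now on we use~\eqref{eqPacked},
with $N>M$ and $0<\alpha<1$.

\begin{prop}\label{PropKernel}
Let $P(z)=(\alpha-z)^M$. Let $\Gamma_0,\Gamma_\alpha,\Gamma_1$ be circles centered
at $0,\alpha,1$ which bound disjoint closed discs, with $\Gamma_1$ smaller than
$\Gamma_0$. Then the hypothesis of Proposition~\ref{PropDet} holds for
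\begin{equation}\label{eqKernel}
\Kb(p,q)=\frac1{(2\pi\I)^2}\oint_{\Gamma_0}\frac{\dx w}{wE_p(w)}
\bigg[\oint_{\Gamma_\alpha\cup\Gamma_1}\frac{E_q(z)\,\dx z}{w-z}
-\oint_{\Gamma_1}\frac{P(z)}{P(1-z)}\,\frac{E_q(z)\,\dx z}{w+z-1}\bigg].
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{PropKernel}]
If $z$ is on or inside $\Gamma_1$, then $1-z$ is strictly inside $\Gamma_0$, so
neither $P(1-z)$ nor $w+z-1$ vanishes. Hence for each $w$ the bracket has the
form~\eqref{eqV}, and $\Kb(p,\cdot)\in V$.

Let $E=E_{q_j}$ for an initial point $q_j$. Explicitly,
\[
E(z)=\frac1{(\alpha-z)^j}\quad(j\leq M),\qquad
E(z)=\frac1{P(z)\,(z(1-z))^{j-M}}\quad(j>M).
\]
The residues of $z\mapsto E(z)/(w-z)$ sum to zero. Substituting $z\mapsto1-z$ in
the residue at the origin, we get
\begin{equation}\label{eqReproduce}
E(w)=\operatorname*{Res}_{z=\alpha}\frac{E(z)}{w-z}
+\operatorname*{Res}_{z=1}\frac{E(z)}{w-z}
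-\operatorname*{Res}_{z=1}\frac{E(1-z)}{w+z-1}.
\end{equation}
In the last term we may replace $E(1-z)$ by $E(z)P(z)/P(1-z)$: for $j>M$ the two
functions are equal, and for $j\leq M$ both are regular at $1$. So at $q=q_j$ the
bracket in~\eqref{eqKernel} equals $2\pi\I\,E(w)$, which gives
$\Kb(p,q_j)=\phi(p,q_j)$.
\end{proof}

\section{Convergence to the transition processes}\label{SectTransition}

\subsection{The limit kernels}
We first bring $K^{\rm a}$ and $K^{\rm b}$ into the shape of~\eqref{eqKernel}.
Fix $\kappa\in\R$ and $\tau_1<\cdots<\tau_m$, and set
\[
\beta=|\kappa|+2,\qquad A=\beta+m+1+\max_i|\tau_i|,\qquad
R(W,Z)=\frac1{W-Z}\Big(\frac{W-\kappa}{Z-\kappa}\Big)^M .
\]
Let $\ell_-$ be the line $-A+\I\R$ oriented upwards, $\ell_+$ the line $2A+\I\R$
oriented downwards, and ${\cal C}$ the circle $|Z-\kappa|=1$. For
$\varepsilon\in\{0,1\}$ define
\begin{equation}\label{eqLimit}
K_\varepsilon=-g+\frac1{(2\pi\I)^2}\int_{\ell_-}\dx W
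\bigg[\int_{{\cal C}\cup\ell_+}G\,R(W,Z)\,\dx Z
-\varepsilon\int_{\ell_+}G\,R(W,-Z)\,\dx Z\bigg].
\end{equation}

\begin{lem}\label{LemIdentify}
We have $K_1=K^{\rm a}$. If $\kappa=0$, then $K_0=K^{\rm b}$.
\end{lem}

Thus $K^{\rm a}$ is an extended kernel of Baik--Ben Arous--P\'ech\'e
type~\cite{BBP05} minus a mirror term.

\begin{proof}[Proof of Lemma~\ref{LemIdentify}]
Since $A>\max_i|\tau_i|$, the function $G$ has at least Gaussian decay between the
vertical lines and the directions used in Section~\ref{SectModel}. So the ends of
the paths may be made vertical. A $Z$-path passing to the left of a pole at
$\kappa$ becomes ${\cal C}\cup\ell_+$. This proves the second claim.

For the first, take residues outside the $u$-circle:
\[
\frac1{2\pi\I}\oint\frac{\dx u}{(\zeta-u)(W-u)}\Big(\frac{W-\kappa}{u-\kappa}\Big)^M
=R(W,\zeta)-\frac1{W-\zeta}.
\]
The right side is singular only at $\zeta=\kappa$. Using $\zeta=Z$ and $\zeta=-Z$,
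the triple integral in~\eqref{eqKa} becomes the integral of
$G\,\big(R(W,Z)-\frac1{W-Z}\big)$ over $\ell_-\times({\cal C}\cup\ell_+)$, minus
that of $G\,\big(R(W,-Z)-\frac1{W+Z}\big)$ over $\ell_-\times\ell_+$, both divided
by $(2\pi\I)^2$. The term $G/(W-Z)$ integrates to zero over ${\cal C}$. Hence the
terms without $R$ cancel the double integral in~\eqref{eqKa}.
\end{proof}

\subsection{Asymptotics}
\begin{prop}\label{PropLimit}
Fix $\rho\in[1/2,1)$, let $L\to\infty$, and let $\alpha=\rho(1+\kappa/L)$. Let
$(n_i,t_i)$, $1\leq i\leq m$, be in space-like order. With $\nu_i=n_i-M$, assume
\begin{equation}\label{eqScaling}
t_i=\frac{1-\rho}{\rho^2}(1+o(1))L^3,\qquad
\frac{\nu_i}{(1-\rho)^2}-t_i=\frac2\rho(\tau_i+o(1))L^2 .
\end{equation}
Put $Y_i=L^{-1}\big(\rho t_i-\nu_i/(1-\rho)-x_{n_i}(t_i)\big)$ and
$\varepsilon=\Id_{[\rho=1/2]}$. Then, for all real $s_1,\ldots,s_m$,
\[
\Pb(Y_i\leq s_i,\ 1\leq i\leq m)\to\det(\Id-\chi K_\varepsilon\chi),
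\]
and the limit is continuous in $(s_1,\ldots,s_m)$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{PropLimit}]
Let $\gamma=\rho/(1-\rho)$. We apply Propositions~\ref{PropDet}
and~\ref{PropKernel} with $a_i=\rho t_i-\gamma\nu_i-s_iL$. Label a point
$p=(n_i,t_i,\xi)\in\Omega_i$ by the number $s$ for which
\begin{equation}\label{eqxi}
\xi=\rho t_i-\gamma\nu_i-sL=\rho^2t_i-2(1-\rho)(\tau_i+o(1))L^2-sL .
\end{equation}
Then $s$ runs over a grid of mesh $1/L$, from $s_i$ to an upper end which tends to
infinity. In the same way $q\in\Omega_j$ is labeled by $s'$. All bounds below hold
for large $L$, uniformly in $s,s'\geq\min_ks_k$.

Up to a positive factor that depends on $p$ but not on $z$, the product
$E_p(z)P(z)$ equals
\[
F_p(z)=\Big(\frac z\rho\Big)^{\xi}\Big(\frac{1-z}{1-\rho}\Big)^{-\nu_i}e^{-t_i(z-\rho)} .
\]
Such factors only conjugate the matrix $\phi_<-\Kb$, so we replace $E_p$ by
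$F_p/P$ throughout. Write $z=\rho(1+Z/L)$ and $w=\rho(1+W/L)$. By Taylor's
formula, \eqref{eqScaling} and~\eqref{eqxi},
\begin{equation}\label{eqLocal}
\begin{aligned}
\ln F_p(z)&=-sZ+\frac{\gamma^2\nu_i-\xi}{2L^2}Z^2+\frac{\gamma^3\nu_i+\xi}{3L^3}Z^3+O(L^{-1})\\
&=-sZ+\tau_iZ^2+Z^3/3+o(1),
\end{aligned}
\end{equation}
uniformly for bounded $s$ and $Z$. For all $s$, the dependence of $F_p$ on $s$ is
exactly the factor $(1+Z/L)^{-sL}$.

\medskip\noindent\emph{(1) Bounds on the circles.}
Let $\Gamma_0$ pass through $w_0=\rho(1-A/L)$, let $\Gamma_1$ pass through
$z_0=\rho(1+2A/L)$, and let $\Gamma_\alpha$ be the circle $|Z-\kappa|=1$. Since
$\rho\geq1/2$, these circles are admissible in Proposition~\ref{PropKernel}. We
claim that
\begin{equation}\label{eqBounds}
\begin{aligned}
|F_p(w)|^{-1}&\leq Ce^{-As-|W+A|^2}&&\text{on }\Gamma_0,\\
|F_p(z)|&\leq Ce^{\beta s-|Z-2A|^2}&&\text{on }\Gamma_\alpha\cup\Gamma_1 .
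\end{aligned}
\end{equation}
On $\Gamma_0$, put $d=w_0-\Re w=|w-w_0|^2/(2w_0)$. Then $|1-w|^2=(1-w_0)^2+2d$.
From $\ln(1+x)\leq x$ and~\eqref{eqScaling},
\[
\ln\Big|\frac{F_p(w)}{F_p(w_0)}\Big|
\geq d\,\Big(t_i-\frac{\nu_i}{(1-w_0)^2}\Big)=(A-\tau_i+o(1))\,|W+A|^2 .
\]
On $\Gamma_1$, put $d=\Re z-z_0=|z-z_0|^2/(2(1-z_0))$. Then $|z|^2=z_0^2+2d$. From
the same inequality and~\eqref{eqxi},
\[
\ln\Big|\frac{F_p(z)}{F_p(z_0)}\Big|
\leq d\,\Big(\frac{\max(\xi,0)}{z_0^2}-t_i\Big)\leq-(2A+\tau_i+o(1))\,|Z-2A|^2 .
\]
The $o(1)$ terms do not depend on the position on the circle, and both $A-\tau_i$
and $2A+\tau_i$ exceed $2$. It remains to check~\eqref{eqBounds} at $w_0$, at $z_0$
and on $\Gamma_\alpha$, where $W$ and $Z$ are bounded. There it follows
from~\eqref{eqLocal} for bounded $s$. It extends to all $s\geq0$ because
$(1-A/L)^L\leq e^{-A}$ and $|1+Z/L|^{-L}\leq e^\beta$.

\medskip\noindent\emph{(2) The term $\Kb$.}
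The point $1-z$ has the rescaled coordinate $Z^*=-Z-(2-1/\rho)L$.
So~\eqref{eqKernel} reads
\begin{multline*}
L\Kb(p,q)=\frac1{(2\pi\I)^2}\oint_{\Gamma_0}\frac{\dx W}{1+W/L}
\bigg[\oint_{\Gamma_\alpha\cup\Gamma_1}\frac{F_q(z)}{F_p(w)}R(W,Z)\,\dx Z\\
-\oint_{\Gamma_1}\frac{F_q(z)}{F_p(w)}R(W,Z^*)\,\dx Z\bigg].
\end{multline*}
On the contours, $Z$ and $Z^*$ are at distance at least $1$ from $W$ and from
$\kappa$. Thus $|R|\leq|W-\kappa|^M$ in both integrals. Parametrize the rescaled
circles $\Gamma_0$ and $\Gamma_1$ by signed arc length from $-A$ and from $2A$.
They converge to $\ell_-$ and $\ell_+$. A chord is at least half as long as the
shorter arc, so~\eqref{eqBounds} gives an integrable majorant independent of $L$.
If $\rho=1/2$, then $Z^*=-Z$. If $\rho>1/2$, then $R(W,Z^*)\to0$.
By~\eqref{eqLocal} and dominated convergence,
\begin{equation}\label{eqKconv}
L\Kb(p,q)=(K_\varepsilon+g)(\tau_i,s;\tau_j,s')+o(1),\qquad
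|L\Kb(p,q)|\leq Ce^{-As+\beta s'},
\end{equation}
where the $o(1)$ is uniform for bounded $s,s'$.

\medskip\noindent\emph{(3) The term $\phi_<$.}
Let $i<j$. The numbers $\Delta t=t_i-t_j$ and $\Delta\nu=\nu_j-\nu_i$ are
nonnegative. By~\eqref{eqScaling}, their sum is at least $\delta L^2$ for some
$\delta>0$. Put $\lambda_j=\beta+j$ and $r=\rho e^{-\lambda_j/L}$. We have
\[
L\phi(p,q)=\frac1{2\pi\I}\oint_{|w|=r}\frac{F_q(w)}{F_p(w)}\,\frac{\dx W}{1+W/L}.
\]
On this circle $d=|w-r|^2/(2r)$ lies in $[0,2]$, so that
$\ln\frac{|1-w|}{1-r}\geq\frac12\ln(1+2d)\geq d/5$. Hence
\[
\Big|\frac{F_q(w)}{F_p(w)}\Big|
\leq\frac{F_q(r)}{F_p(r)}\,e^{-(\Delta t+\Delta\nu)d/5}
\leq Ce^{\lambda_j(s'-s)}e^{-\delta L^2d/5}.
\]
The last factor is again Gaussian in $W$. Therefore
\begin{equation}\label{eqphiconv}
|L\phi(p,q)|\leq Ce^{\lambda_j(s'-s)},
\end{equation}
and, uniformly for bounded $s,s'$, the limit of $L\phi(p,q)$ is
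\[
\frac1{2\pi\I}\int_{-\lambda_j+\I\R}e^{(\tau_j-\tau_i)W^2+(s-s')W}\,\dx W
=g(\tau_i,s;\tau_j,s').
\]

\medskip\noindent\emph{(4) The determinant.}
Let $K=\Kb-\phi_<$. We have shown that $LK\to K_\varepsilon$ locally uniformly.
Since $\beta<\lambda_i\leq A-1$, and $\lambda_j\geq\lambda_i+1$ for $i<j$, the
bounds~\eqref{eqKconv} and~\eqref{eqphiconv} give
\[
\big|e^{\lambda_is}\,LK(p,q)\,e^{-\lambda_js'}\big|\leq Ce^{-s}
\qquad\text{for all }i,j.
\]
This conjugation leaves principal minors unchanged. In the expansion
\[
\det(\Id-K)=\sum_{k\geq0}\frac{(-1)^k}{k!}\,L^{-k}
\sum_{p_1,\ldots,p_k\in\Omega}\det\big[LK(p_l,p_{l'})\big]_{1\leq l,l'\leq k},
\]
Hadamard's inequality bounds each minor by $C^kk^{k/2}\prod_le^{-s(p_l)}$, where
$s(p_l)$ is the label of $p_l$. So the $k$th term is a Riemann sum converging to
the $k$th term of the Fredholm series of $\chi K_\varepsilon\chi$. It is also
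bounded by $(C')^kk^{k/2}/k!$, which is summable. This proves the convergence. The
same majorant shows that the limit is continuous in $s_1,\ldots,s_m$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{ThmMain} and~\ref{ThmDBM}]
Put $L=S_vT^{1/3}$. Then $\alpha=\rho(1+\kappa S_v/L)$ in Theorem~\ref{ThmMain},
and $\alpha=\rho$ in Theorem~\ref{ThmDBM}. Since $|\pi'|\leq1$, increasing values
of $\tau$ in~\eqref{eqPath} give pairs $(n,t)$ in space-like order. With $\nu=n-M$,
we have $t\sim\frac{2\theta}{\rho(2-\rho)}T=\frac{1-\rho}{\rho^2}L^3$ and
\begin{align*}
\frac{\nu}{(1-\rho)^2}-t
&=\Big(1+\pi'(\theta)+\frac{1-\pi'(\theta)}{(1-\rho)^2}\Big)\tau T^{2/3}+o(T^{2/3})\\
&=\frac2\rho\Big(\frac\tau{S_h}+o(1)\Big)L^2 .
\end{align*}
So~\eqref{eqScaling} holds with the parameter $\tau/S_h$. In particular, different
values of $\tau$ give different pairs for large $T$. Let $Y$ be the corresponding
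variable of Proposition~\ref{PropLimit}. The curved and the linear centering
differ by
\[
\big(t-2\sqrt{t\nu}\big)-\Big(\rho t-\frac\nu{1-\rho}\Big)
=(1-\rho)\Big(\sqrt t-\frac{\sqrt\nu}{1-\rho}\Big)^2
=\Big(\frac{\tau^2}{S_h^2}+o(1)\Big)L .
\]
In Theorem~\ref{ThmDBM} this gives $X_T(\tau)/S_v=Y+(\tau/S_h)^2+o(1)$. In
Theorem~\ref{ThmMain} the centering is eventually linear if $\tau>0$ and curved if
$\tau<0$, while for $\tau=0$ the choice is immaterial. Hence in that case
$X_T(\tau)/S_v=Y+\min(\tau/S_h,0)^2+o(1)$. The errors, including the one caused
by~\eqref{eqPacked}, are bounded by deterministic quantities tending to zero. Both
theorems now follow from Proposition~\ref{PropLimit}, with its continuity
statement, and Lemma~\ref{LemIdentify}.
\end{proof}

\begin{remark}
Definition~\ref{DefProcesses}, like its counterpart in~\cite{BFS09}, presupposes
that the determinants lose no mass at infinity. This can be checked as follows.
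At $+\infty$ it follows from the bound in step~(4). For $-\infty$, note that
by~\eqref{eqUpdate} our particles can be coupled to stay behind those of the
system with all rates equal to $1$ and $\xi_j(0)=0$ for all $j$. For that system
$E_{q_j}$ has no pole at the origin, so its kernel is~\eqref{eqKernel} with $M=0$
and without the mirror term. Steps (1)--(4) then give the one-point limit
$F_2(s+\tau_i^2)$, where $F_2$ is the GUE Tracy--Widom distribution
function~\cite{TW94}. Thus $\lim\Pb(Y_i\leq s)\leq F_2(s+\tau_i^2)$, which tends
to $0$ as $s\to-\infty$.
\end{remark}

\end{document}
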